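# The sharp order threshold for the spectral radius of $K_r$-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tait proved that, for fixed $r$ and sufficiently large $n$, the graph $K_{r-2}\vee\overline{K}_{n-r+2}$ has the largest spectral radius among $n$-vertex graphs with no $K_r$ minor. We determine how large $n$ must be: the threshold is $(1+o(1))\,r(\ln r/\ln\ln r)^2$.

## 1. Introduction

Let $\rho(G)$ be the adjacency spectral radius of $G$. Throughout,
$$s=r-2,\qquad L=\ln r,\qquad \ell=\ln L,\qquad R=L/\ell .$$
The graph $G_{n,r}=K_s\vee\overline K_{n-s}$ has no $K_r$ minor. Its spectral radius $\rho_0$ satisfies
$$\rho_0(\rho_0-s+1)=s(n-s).\tag{1}$$

**Previous results.** Hong [5] determined the maximum spectral radius of $K_5$-minor-free graphs. Tait [11] proved that for every $r\ge3$ there is a least integer $n_0(r)$ such that $G_{n,r}$ is the unique maximizer among $K_r$-minor-free graphs for all $n\ge n_0(r)$. Extensions to other excluded minors [2, 16] also assume that $n$ is sufficiently large.

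For planar graphs, the corresponding theorem of Tait and Tobin [12] was recently extended to its full range $n\ge9$ by Liu, Ning and Wang [7]. For clique minors, I know of no published explicit bound on $n_0(r)$ for general $r$. Tait's proof uses a separate common neighbour for each pair of the $r-2$ dominating vertices, so it needs at least $n=\Omega(r^2)$. In the other direction, random graphs [1] padded with isolated vertices give $n_0(r)=\Omega(r\log r)$.

**New results.** We determine $n_0(r)$ asymptotically.

**Theorem 1.** *For every $\varepsilon\in(0,1)$, the following hold for all sufficiently large $r$.*

*(a) If $n\ge(1+\varepsilon)rR^2$, then $G_{n,r}$ is the unique $n$-vertex $K_r$-minor-free graph of maximum spectral radius.*

*(b) If $2r\le n\le(1-\varepsilon)rR^2$, then some $n$-vertex $K_r$-minor-free graph has larger spectral radius than $G_{n,r}$.*

*Consequently*
$$n_0(r)=(1+o(1))\,r\left(\frac{\ln r}{\ln\ln r}\right)^2 .$$

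We do not determine the extremal graphs below the threshold.

We follow the strategy by which Fang, Lin and Shi [3], building on [12], obtained explicit thresholds for planar spectral problems. One first uses a bipartite edge bound to isolate a few almost dominating vertices. One then shows that the edges among the other vertices cannot compensate for the missing edges to the dominating ones. In [3] the second step uses degeneracy. We replace it by the following optimal comparison.

**Theorem 2.** *Let $G$ be $K_r$-minor-free, let $S$ be a clique of order $r-2$, and let $K$ be the number of non-edges between $S$ and $V(G)\setminus S$. Then $2e(G-S)\le(1+o(1))RK$. The factor $R$ is asymptotically best possible.*

**Conventions and tools.** Asymptotic notation refers to $r\to\infty$. It is uniform in $n$ and in the graph, but may depend on parameters declared fixed. We write $d_X(v)=|N(v)\cap X|$, and $w(X)=\sum_{v\in X}w(v)$ for a vertex weighting $w$. We use three standard results.

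* **(T1)** (Kostochka [6], Thomason [14].) A $K_t$-minor-free graph $F$ has $O(t\sqrt{\ln t}\,|F|)$ edges.
* **(T2)** (Thomas and Wollan [13].) In a $10t$-connected graph, any $t$ disjoint pairs of vertices can be joined by $t$ disjoint paths.
* **(T3)** Gluing two $K_r$-minor-free graphs along a clique gives a $K_r$-minor-free graph.

## 2. The construction

Fix $\alpha\in(0,1)$ and put
$$j=\lfloor r/L\rfloor,\qquad a=r-j,\qquad D=\lfloor(1-\alpha)jR\rfloor,\qquad q=1/(L\ell).$$
Note that $D=o(r)$. The next proof is a union bound in the style of [1]. Steiner [10] used similar random unions of two cliques for list colouring.

**Lemma 3.** *For large $r$ there is a $K_r$-minor-free graph consisting of disjoint cliques $S,Q$, with $|S|=a$ and $|Q|=D$, in which each vertex of $Q$ has at most $2qa$ non-neighbours in $S$.*

*Proof.* Omit each $S$–$Q$ edge independently with probability $q$. The degree condition holds with high probability by Chernoff's bound.

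Suppose there is a $K_r$ minor. At least $j$ of its branch sets lie inside $Q$. Since $|Q|\le(1-\alpha)jR$, at least $t=\lceil\alpha j/2\rceil$ of these have size at most $m=(1-\alpha/2)R$. At most $D$ branch sets are not singletons, and at most $D$ are singletons in $Q$. So at least $r/2$ vertices of $S$ are branch sets, and each has a neighbour in all $t$ small sets.

For $t$ fixed disjoint subsets of $Q$ of size at most $m$, a given vertex of $S$ has a neighbour in all of them with probability at most $\exp(-tq^m)$. Here $q^m=r^{-1+\alpha/2-o(1)}$, so $tq^m\ge r^{\alpha/3}$. The probability of a $K_r$ minor is therefore at most
$$(t+1)^D\,2^r\exp(-r^{1+\alpha/3}/2)=o(1).\qquad\square$$

**Proof of Theorem 1(b).** Take $\alpha=\varepsilon/4$. Glue copies of the graph in Lemma 3 along $S$, and delete vertices from the last copy of $Q$ to obtain a graph $G$ of order $n$. By (T3), $G$ is $K_r$-minor-free.

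The graph $G-S$ has $N=n-a\ge r$ vertices and average degree $D'=(1-o(1))D$. Testing vectors that are constant on $S$ and on its complement shows that $\rho(G)$ is at least the larger root $\lambda$ of
$$(\lambda-a+1)(\lambda-D')=(1-2q)^2aN .$$
It suffices to show that the left side is smaller than the right side at $\lambda=\rho_0$.

Divide both sides by the common value in (1). Since $n\ge2r$, we have $\rho_0\ge3s/2$, and so $\rho_0-s+1\ge\rho_0/3$. Also $\rho_0\le s+\sqrt{sn}\le(\sqrt{1-\varepsilon}+o(1))rR$. The left side becomes at most
$$\Big(1+\frac{3j}{\rho_0}\Big)\Big(1-\frac{D'}{\rho_0}\Big)\le 1-\frac{D'-3j}{\rho_0}\le1-\frac{1-\varepsilon/4-o(1)}{\sqrt{1-\varepsilon}\;L}.$$
The right side becomes at least $(1-4q)(1-j/s)=1-(1+o(1))/L$. Since $1-\varepsilon/4>\sqrt{1-\varepsilon}$, the result follows. $\square$

## 3. The main inequality

We need a weighted form of Theorem 2 in which the clique may have a few missing edges.

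**Proposition 4.** *Fix $0<\eta\le1$ and let $r$ be large. Let $G$ be $K_r$-minor-free, let $A,B\subseteq V(G)$ be disjoint, and let $M\subseteq A$. Suppose that any two vertices of $A$ that are not both in $M$ are adjacent. If*
$$w(v)\ge\max\{s-d_A(v),\ \eta(|M|+1)\}\qquad(v\in B),$$
*then $2e(B)\le(1+\eta)R\,w(B)$.*

*Proof.* Suppose not. We pass to minors of $G[B]$. When an edge is contracted, the new vertex gets the smaller of the two weights and keeps all neighbours in $A$. This preserves the hypotheses. Implicit constants may depend on $\eta$.

**Step 1: making the weights comparable.** Put $p=(1+\eta)Rw/2$. All values of $p$ are at least $\eta R/2$, which tends to infinity. Let $F$ be a minimal minor with $e(F)>p(F)$. Deleting an edge shows that $e(F)\le p(F)+1$. Contracting an edge $vv'$ shows that
$$|N_F(v)\cap N_F(v')|>\max\{p(v),p(v')\}-1.\tag{2}$$

Let $C=20/\eta$ and $\Lambda=200C^3$. Call $v$ *light* if $d_F(v)\le Cp(v)$. The other vertices have total weight at most $3p(F)/C$. By minimality they span at most $3p(F)/C$ edges.

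Let $v$ be light. By (2), all its neighbours have weight at most $Cp(v)$. Let $Z$ be the set of its neighbours of weight at most $p(v)/\Lambda$. We claim that $|Z|\le p(v)/C$.

Suppose otherwise. By (2), $\sum_{y\in N_F(v)}d_Z(y)\ge|Z|p(v)/2$. As $d_F(v)\le Cp(v)$, at least $p(v)/4$ vertices $y\in N_F(v)$ have $d_Z(y)\ge|Z|/(4C)$. Choose $t=\lfloor|Z|/(12C)\rfloor$ of them, say $y_1,\dots,y_t$. Match them greedily to distinct neighbours $z_i\in Z\setminus\{y_1,\dots,y_t\}$.

Contract the edges $y_iz_i$, and keep only the contracted vertices and the rest of $Z$. Each contracted vertex has at least $t$ uncontracted neighbours. This proper minor thus has at least $t^2$ edges, while its weight is at most
$$|Z|p(v)/\Lambda<|Z|^2/(200C^2)<t^2.$$
This contradicts minimality and proves the claim.

Hence at most $4p(F)/C$ edges have ends whose weights differ by a factor greater than $\Lambda$. Partition the real line into intervals of length $C\ln\Lambda$, with a uniformly random shift, and classify the vertices by the interval containing $\ln p(v)$. Each remaining edge joins different classes with probability at most $1/C$. So for some shift, some nonempty class induces a graph $F_1$ with $e(F_1)\ge(1-5/C)p(F_1)$.

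Now redefine $p=(1+\eta/2)Rw/2$. Then $e(F_1)\ge p(F_1)$, and the values of $p$ on $F_1$ lie in an interval $[D,\Gamma D]$, where $\Gamma=\Lambda^C$ and $D\ge\eta R/2$.

**Step 2: finding a dense set in a highly connected minor.** We use a device of Mader [8] and Thomason [15]. Let $\xi=\eta/6$, and let $F$ now be a minimal minor of $F_1$ subject to
$$|F|\ge D,\qquad e(F)>p(F)-\xi D^2 .$$
The graph $F_1$ itself qualifies. Since $p(F)\ge D^2$, we have $|F|^2/2\ge e(F)\ge(1-\xi)p(F)$. Therefore
$$|F|\ge2(1-\xi)\,p(F)/|F|\ge5D/3.\tag{3}$$
In particular, losing one vertex does not violate the order condition. Minimality then shows that $e(F)\le p(F)$, that every degree exceeds $D$, and that every edge lies in more than $D-1$ triangles.

Suppose $F$ has a separating set $X$ with $|X|\le\xi D/\Gamma$. Both sides of the separation, including $X$, have more than $D$ vertices. Minimality gives
$$e(F)\le p(F)+p(X)-2\xi D^2\le p(F)-\xi D^2,$$
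a contradiction. So $F$ is $\lfloor\xi D/\Gamma\rfloor$-connected.

If $|F|\le4\Gamma D$, put $U=V(F)$. Otherwise more than $2\Gamma D$ vertices have degree at most $4\Gamma D$. In that case, form $U$ by adding their closed neighbourhoods one at a time until $|U|\ge2\Gamma D$.

Put $u=|U|$ and $k=w(U)/u$. In both cases, using (3) in the first, we have
$$\delta(F[U])\ge D,\qquad u\le7\Gamma D,\qquad u\ge(1+\eta/4)Rk,\qquad k\ge\eta(|M|+1).\tag{4}$$

**Step 3: connected sets that almost dominate $U$.** Call $T\subseteq V(F)$ *good* if it is connected and all but at most $u/L$ vertices of $U$ have a neighbour in $T$. Put $P=\lfloor u/\ell^3\rfloor$.

We first choose $\lfloor\ell\rfloor P$ disjoint subsets of $U$ in turn, each of size at most $\lceil14\Gamma\ell\rceil$. Only $O(u/\ell)$ vertices are used in total. By (4), every vertex of $U$ always has at least $u/(14\Gamma)$ unused neighbours in $U$. A random sample of $\lceil14\Gamma\ell\rceil$ unused vertices misses these neighbours with probability at most $1/L$. So each subset can be chosen to contain a neighbour of all but at most $u/L$ vertices of $U$.

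Order each subset. For every consecutive pair in it, choose one new neighbour of each of the two vertices, with all chosen neighbours distinct. After deleting the subsets, $F$ is still $\Omega(u)$-connected. By (T2), these $o(u)$ pairs of neighbours can be linked there by disjoint paths. This extends the subsets to disjoint good sets. Keep only the $P$ sets that meet $U$ least. They cover $O(u/\ell)$ vertices of $U$.

All but at most $2u/L$ vertices of $U$ have neighbours in at least half of these $P$ sets. Add to each set one unused such vertex that is adjacent to it. Each set is now adjacent to at least $P/2-1$ others.

Set aside $\lfloor P/4\rfloor$ of the sets as *spare*, and contract each of the rest. The resulting graph has minimum degree at least $P/4-1$ and no $K_r$ minor. By (T1), its largest clique minor has order
$$\Omega(P/\sqrt L)=\Omega(k\sqrt L/\ell^4).$$
The branch sets of this clique minor, viewed in $F$, are pairwise adjacent good sets. Call them *clique sets*. Their number divided by $k$ tends to infinity.

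**Step 4: building a $K_r$ minor.** For $a\in A$, let $f(a)$ be the fraction of $U$ that is not adjacent to $a$. Since $A\setminus M$ is a clique, $|A|\le r-1+|M|$. Hence
$$\sum_{a\in A}(1-f(a))\ge s-k,\qquad \sum_{a\in A}f(a)\le|M|+1+k=O(k).\tag{5}$$

Let $A'=\{a\in A:1-f(a)\ge\ell^{-1/2}\}$. By (5), $|A\setminus A'|=O(k)$, and so $|A'|\ge s-k-o(k)$. Shrink $A'$ to size $r$ if it is larger. Then $h=r-|A'|$ satisfies $0\le h\le(1+o(1))k+2$.

Put $q=\ell^5/L$. Give each vertex of $A'\cap M$ its own clique set. Give each $a\in A'\setminus M$ with $f(a)>q$ its own spare set. There are enough spare sets, because by (5) there are only $O(k/q)=O(u/\ell^4)$ such vertices.

Join each of these vertices $a$ to its set through a new vertex of $U$. This is possible because $a$ has at least $u/\sqrt\ell$ neighbours in $U$, while only $O(u/\ell)$ vertices of $U$ are used or have no neighbour in the set. Call the resulting connected set $Z_a$. For all other $a\in A'$, put $Z_a=\{a\}$.

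The sets $Z_a$ are disjoint and pairwise adjacent. For each of them, at most $qu$ vertices of $U$ have no neighbour in it. Take $h$ further clique sets $Q_1,\dots,Q_h$. It remains to make each $Q_i$ adjacent to each $Z_a$. Put
$$m=\begin{cases}\lceil(1+\eta/10)R\rceil&\text{if }k\ge\ell,\\ 3&\text{if }k<\ell.\end{cases}$$
By (4), $hm\le(1-\eta/9)u$ in both cases.

Process the sets $Q_i$ in turn, adding at most $m$ vertices of $U$ to each. At every stage, at least $\eta u/10$ unused vertices of $U$ have a neighbour in $Q_i$. Sample $m$ of them independently and uniformly. A fixed $Z_a$ is adjacent to none of the sampled vertices with probability at most
$$(10q/\eta)^m=L^{-(1-o(1))m},$$
and this probability is zero if $f(a)=0$.

If $k\ge\ell$, the bound is less than $1/r$. If $k<\ell$, it is $L^{-3+o(1)}$, and by (5) only $O(uk)=O(Rk^2)\le L^2$ vertices have $f(a)>0$. Here $u=O(Rk)$ follows from $u\le7\Gamma D$ and $D\le Rk$.

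In either case some sample is adjacent to every $Z_a$, and we add it to $Q_i$. At the end, the sets $Z_a$ and $Q_i$ form a $K_r$ minor, a contradiction. $\square$

## 4. Two further lemmas

Given a vertex set $S$, call $k(v)=s-d_S(v)$ the *deficiency* of a vertex $v\notin S$, and put $K=\sum_{v\notin S}k(v)$.

**Lemma 5.** *If $S$ is a clique in a $K_r$-minor-free graph $G$, then all deficiencies are nonnegative, and no path in $G-S$ joins two distinct vertices of deficiency zero.*

*Proof.* A vertex with $r-1$ neighbours in $S$ gives a $K_r$. Consider a path whose ends have deficiency zero. If the ends have the same neighbours in $S$, contract the path to an edge. Otherwise contract it to a vertex. Either way we obtain a $K_r$. $\square$

We will use the following counting observation.

**(Z)** *If all deficiencies are nonnegative and no two vertices of deficiency zero are within distance two in $G-S$, then $G-S$ has at most $2K$ non-isolated vertices.*

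Indeed, the non-isolated vertices of deficiency zero have distinct neighbours of positive deficiency.

**Proof of Theorem 2.** Apply Proposition 4 to the non-isolated vertices of $G-S$, with $A=S$, $M=\emptyset$ and $w=k+\eta$. By Lemma 5 and (Z), $2e(G-S)\le(1+\eta)(1+2\eta)RK$ for every fixed $\eta$ and large $r$.

For sharpness, take the graph of Lemma 3 and glue on a $K_{r-2}$ along $S$. With respect to this larger clique, $K\le(j+2qr)D=(1+o(1))jD$. Meanwhile $2e(Q)=(1-\alpha-o(1))RjD$, and $\alpha>0$ is arbitrary. $\square$

The next lemma controls vertices of large degree. Its contraction argument is adapted from Norin and Postle [9]. The error term must depend on $|X|$ and on the deficiencies, rather than on $|S\cup X|$.

**Lemma 6.** *Let $r$ be large and let $G$ be $K_r$-minor-free. Let $S,X,Y$ be disjoint vertex sets, where $S$ is a possibly empty clique. Suppose $\kappa\ge1$ and $r-d_S(y)\le\kappa$ for all $y\in Y$. Then*
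$$e(S\cup X,Y)\le s|Y|+4\kappa L|X|.$$
*Equivalently, $e(X,Y)\le k(Y)+4\kappa L|X|$.*

*Proof.* Put $b=4\kappa L$ and take a counterexample with $|X|+|Y|$ minimum. Both sets are nonempty, by Lemma 5. Minimality gives $d_Y(x)>b$ for $x\in X$ and $d_{S\cup X}(y)\ge r-1$ for $y\in Y$.

We claim that some $y_0\in Y$ has $d_X(y_0)\le b/2$. Suppose not. If $X$ can be matched into $Y$, put $X'=X$ and $Y'=Y$. Otherwise, obtain $X'$ by deleting one vertex from a minimal subset of $X$ violating Hall's condition. Then $X'$ is nonempty and has a perfect matching to its neighbourhood $Y'$ in $Y$.

In both cases $X'$ is matched into $Y'$ and $e(X',Y')\ge b|Y'|/2$. Contracting the matching gives a graph of average degree at least $b/2-1$ in which all deficiencies are at most $\kappa$. Proposition 4 with $A=S$, $M=\emptyset$, $\eta=1$ and $w\equiv\kappa$ gives $b/2-1\le2R\kappa$, which is false. This proves the claim.

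Choose a set $Z$ of $r-1$ neighbours of $y_0$ in $S\cup X$ that includes all its neighbours in $S$. Then $1\le|Z\cap X|\le\kappa$.

Let $x\in Z\cap X$ and $z\in Z\setminus\{x\}$ have $c$ common neighbours in $Y\setminus\{y_0\}$. Contract the path $xy_0z$ into $z$. The hypotheses are preserved. The quantity $e(S\cup X,Y)$ drops by $d_{S\cup X}(y_0)+c\le s+b/2+c$, while $s|Y|+b|X|$ drops by $s+b$. Minimality gives $c>b/2$.

In the original graph, let each $y\in Y\setminus\{y_0\}$ independently choose a uniform vertex of $Z\cap X$. Contract $y$ into that vertex if they are adjacent. A pair $x,z$ as above remains non-adjacent with probability at most $e^{-b/(2\kappa)}=r^{-2}$. So with positive probability $Z$ becomes a clique, and with $y_0$ it forms a $K_r$. $\square$

## 5. Locating the dominating vertices

From now on, fix $\varepsilon$, let $r$ be large, and let $n\ge(1+\varepsilon)rR^2$. Let $G$ be an $n$-vertex $K_r$-minor-free graph with $\rho=\rho(G)\ge\rho_0$. We must show that $G\cong G_{n,r}$. Define
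$$S=\{v:d_G(v)\ge0.9n\},\qquad B=V(G)\setminus S,\qquad F=G[B].$$

**Lemma 7.** *At most $2rL^{0.6}$ vertices have degree at least $nL^{-0.6}$. Moreover, $\rho^2=(1+o(1))rn$ and $\rho(F)=o(\rho)$.*

*Proof.* Let $X$ be the set of vertices of degree at least $nL^{-0.6}$, and let $Y=V(G)\setminus X$. By (T1), $|X|=O(rL^{1.1})$. Lemma 6 with an empty clique and $\kappa=r$ gives
$$|X|\,nL^{-0.6}\le|X|^2+rn+4rL|X|.$$
Since $|X|+4rL=o(nL^{-0.6})$, we obtain $|X|\le2rL^{0.6}$. The same lemma now gives, for every $Y'\subseteq Y$,
$$e(X,Y')\le r|Y'|+8r^2L^{1.6}\le r|Y'|+rnL^{-0.3}.$$
Thus $Y_1=\{y\in Y:d_X(y)>(1+L^{-0.1})r\}$ satisfies $|Y_1|\le nL^{-0.2}$ and $e(X,Y_1)=o(rn)$.

The following three subgraphs have spectral radius $o(\sqrt{rn})$.

* The graph $G[X]$, because it has $o(\sqrt{rn})$ vertices.
* The graph of $X$–$Y_1$ edges, because it has $o(rn)$ edges.
* The graph $G[Y]$. By (T1) it has an orientation with out-degrees $O(r\sqrt L)$, and its in-degrees are at most $nL^{-0.6}$. Its spectral radius is at most twice the geometric mean of these bounds (cf. Hayes [4]).

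Let $N$ be the $X\times(Y\setminus Y_1)$ biadjacency matrix, with row sums $g_x$. Its column sums are at most $(1+o(1))r$, so
$$\|N\|^2\le\sum_xg_x\le(1+o(1))rn .$$
Also $(1-o(1))\sqrt{rn}\le\rho_0\le\rho\le\|N\|+o(\sqrt{rn})$. Hence both $\rho^2$ and $\|N\|^2$ equal $(1+o(1))rn$.

Row $x$ of $NN^{\mathsf T}$ has entries at most $g_x$ and sum at most $(1+o(1))rg_x$. Therefore
$$\|N\|^4\le\sum_{x,x'}(NN^{\mathsf T})_{xx'}^2\le(1+o(1))r\sum_xg_x^2 .$$
It follows that $\sum_xg_x(n-g_x)=o(rn^2)$, and so $\sum_{x\notin S}g_x=o(rn)$. The rows of $N$ outside $S$ thus form a matrix of norm $o(\sqrt{rn})$. Together with the three bounds above, this gives $\rho(F)=o(\rho)$. $\square$

## 6. Proof of Theorem 1(a)

Fix
$$\beta=\max\{0.95,(1+\varepsilon)^{-1/3}\}<1,\qquad \delta=(1-\beta)/66,$$
and put
$$H=\{v\in B:d_G(v)\ge\delta n\},\qquad A=S\cup H,\qquad W=B\setminus H,$$
$$M=\{a\in A:d_G(a)<(1-\delta/2)n\}.$$
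By Lemma 7, $|A|\le2rL^{0.6}=o(n)$. The deficiencies $k(v)$ and their sum $K$ are taken with respect to $S$.

### 6.1 Completing $S$ to a clique

Call a pair of vertices of $A$ *addable* if it lies in $S$ or is not contained in $M$. Every addable pair has at least $\delta n/3$ common neighbours in $W$.

**Lemma 8.** *Give the vertices and edges of $G$ arbitrary nonnegative weights. There is a set $W_0\subseteq W$ whose deletion removes at most a fraction $4L^{-0.1}$ of the total weight, such that $G-W_0$ remains $K_r$-minor-free after any addable pairs are made edges.*

*Proof.* Put each vertex of $W$ in $W_0$ independently with probability $L^{-0.1}$. Each selected vertex chooses a uniform vertex of $A$. It is contracted into that vertex if they are adjacent, and deleted otherwise. An addable pair remains non-adjacent with probability at most
$$\exp\!\big(-L^{-0.1}\delta n/(3|A|)\big)\le\exp(-L^{1.2}).$$
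There are at most $r^3$ such pairs, so with probability $1-o(1)$ all become adjacent. By Markov's inequality, the weight condition holds with probability at least $1/2$. $\square$

We may choose a different $W_0$ for each application. Lemma 8 first shows that $|S|\le r-1$. Next, by putting unit weights on at most three given vertices, we can ensure that they survive. Lemma 5 therefore shows that the hypotheses of (Z) hold in $G$. Writing $B^+$ for the set of non-isolated vertices of $F$, we get
$$k(v)\ge0\quad(v\in B),\qquad |B^+|\le2K.\tag{6}$$

### 6.2 The degrees in $F$

For $X\subseteq B$, put $\operatorname{vol}(X)=\sum_{v\in X}d_F(v)$. Let $E=\operatorname{vol}(H)$.

**Lemma 9.** *We have $E\le6K$ and $\sum_{v\in B}d_F(v)^2\le(0.9E+7\delta K)n$.*

*Proof.* Apply Lemma 8 with unit weights on the edges of $F$. Then apply Proposition 4 to the clique $S$ and the surviving vertices of $B^+$, with $\eta=1$ and $w=k+1$. By (6), this gives $e(F)=O(RK)$.

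For each power of two $\kappa$ with $2\le\kappa<2r$, let
$$B_\kappa=\{v\in B:\kappa/2<k(v)+2\le\kappa\}.$$
Given $X\subseteq B$, a random bipartition of $B$ yields disjoint sets $X'\subseteq X$ and $Y'\subseteq B_\kappa$ with $e(X',Y')\ge\frac14\sum_{x\in X}d_{B_\kappa}(x)$. Apply Lemma 8 with unit weights on these edges, and then Lemma 6. We obtain
$$\sum_{x\in X}d_{B_\kappa}(x)\le5k(B_\kappa)+20\kappa L|X|.\tag{7}$$

Let $X_1=\{v:d_F(v)\ge rL^{1.1}\}$. Summing (7) over all $\kappa$ gives $\operatorname{vol}(X_1)\le5K+80rL|X_1|$. Hence $\operatorname{vol}(X_1)\le6K$. Since $H\subseteq X_1$, we have $E\le6K$.

Let $X_2=\{v:d_F(v)\ge rL^{0.9}\}$, and sum (7) only over $\kappa\le rL^{-0.2}$. The remaining classes have a union $Z$ of size $O(KL^{0.2}/r)$. Bounding the edges in $X_2\cup Z$ by (T1), we get
$$\operatorname{vol}(X_2)=O\big(K+rL^{0.8}|X_2|+r\sqrt L\,(|X_2|+|Z|)\big).$$
Hence $\operatorname{vol}(X_2)=O(L^{0.7}K)$.

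Splitting $W$ by degree and using $n\ge rL^2/\ell^2$ gives
$$\sum_{v\in W}d_F(v)^2\le rL^{0.9}\,O(RK)+rL^{1.1}\,O(L^{0.7}K)+6\delta nK\le7\delta nK .$$
The vertices of $H$ contribute at most $0.9nE$. $\square$

**Lemma 10.** *We have $2e(F)\le R\,(K-E+25\delta K)$.*

*Proof.* Every vertex of $H$ has degree at least $\delta n/2$ in $F$. Therefore
$$|H|\le12K/(\delta n),\qquad e(H,W)\ge E-|H|\,|A|=E-o(K).$$

Let $Y=\{v\in W:d_A(v)>s\}$. Apply Lemma 8 with weight $d_A(v)-s$ on each $v\in Y$, and then Lemma 6 with $X=H$ and $\kappa=r$. This gives
$$\sum_{v\in Y}(d_A(v)-s)\le5rL|H|=o(K).$$
Since $s-d_A(v)=k(v)-d_H(v)$ for $v\in W$, it follows that
$$\sum_{v\in W}\max\{s-d_A(v),0\}\le K-E+o(K).\tag{8}$$

There are at most $K+n$ non-edges between $S$ and $B$, and each vertex of $M\cap S$ is in at least $\delta n/3$ of them. With the bound on $|H|$, this gives $|M|\le(15K/n+3)/\delta$. By (6), $|B^+|\le\min\{n,2K\}$, so
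$$(|M|+1)\,|B^+|\le23K/\delta.\tag{9}$$

Put $\eta=\delta^2$, and on $W\cap B^+$ define
$$w(v)=\max\{s-d_A(v),0\}+\eta(|M|+1).$$
Apply Lemma 8 with unit weights on the edges inside $W$, add all addable pairs, and apply Proposition 4 with these $A$, $M$ and $w$. By (8) and (9),
$$2e(W)\le(1+\delta^2+o(1))R\,\big(K-E+23\delta K+o(K)\big)\le R\,(K-E+24\delta K).$$
Finally, $2e(F)\le2e(W)+2E$ and $2E\le12K\le\delta RK$. $\square$

### 6.3 The spectral comparison

Write $\mathbf A_S$ and $\mathbf A_F$ for the adjacency matrices of $G[S]$ and $F$. Take a nonnegative eigenvector of $G$ for $\rho$. Its restriction $x$ to $S$ is nonzero because $\rho(F)<\rho$. Normalize so that $\|x\|_2=1$.

For $v\in B$, put $b_v=\sum_{a\in N(v)\cap S}x_a$. By Cauchy–Schwarz, $b_v^2\le d_S(v)\le s$. Eliminating the coordinates in $B$ from the eigenvalue equation gives
$$\rho=x^{\mathsf T}\mathbf A_Sx+b^{\mathsf T}(\rho I-\mathbf A_F)^{-1}b.\tag{10}$$
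Expand the inverse as a series of walks, a standard device (see, for example, [17]). Since $0\le b_v\le\sqrt s$, we obtain
$$\rho(\rho-|S|+1)\le\|b\|^2+\Psi,\qquad\text{where }\ \Psi=s\sum_{i\ge1}\rho^{-i}\,\mathbf 1^{\mathsf T}\mathbf A_F^i\mathbf 1.\tag{11}$$

For $i\ge2$ we have $\mathbf 1^{\mathsf T}\mathbf A_F^i\mathbf 1\le\rho(F)^{i-2}\sum_vd_F(v)^2$. By Lemma 7,
$$\Psi\le\frac s\rho\,2e(F)+\frac{1+o(1)}n\sum_vd_F(v)^2 .$$
The hypothesis $n\ge(1+\varepsilon)rR^2$ gives $sR/\rho\le\beta$. Lemmas 9 and 10 now yield
$$\Psi\le\beta(K-E+25\delta K)+\beta E+8\delta K\le\frac{1+\beta}2K.\tag{12}$$

**Case 1: $|S|=s+1$.** Let $\mu=\min_{a\in S}x_a$. By (10) and Lemma 7, $\|b\|^2\ge(1-o(1))rn$. Hence
$$\sum_{a\in S}x_a\ge\max_vb_v\ge(1-o(1))\sqrt r.$$
Any two vertices of $S$, equal or not, have at least $0.8n$ common neighbours. The squared eigenvalue equation therefore gives $\rho^2\mu\ge0.8n\sum_ax_a$, and so $\mu^2\ge0.6/r$.

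By (6), each $v\in B$ misses a vertex of $S$, so $b_v^2\le(1-\mu^2)d_S(v)$. Since $\mu^2\le1/|S|=o(1)$, inequalities (11) and (12) give
$$\rho(\rho-s)\le(1-\mu^2)(s|B|-K)+\frac{1+\beta}2K\le s(n-s)-n/2 .$$
As $\rho=o(n)$, we get $\rho(\rho-s+1)<s(n-s)$. By (1), this contradicts $\rho\ge\rho_0$.

**Case 2: $|S|=s-j$ with $j\ge0$.** Here $\|b\|^2\le s|B|-K=s(n-s)+sj-K$. From (1), (11) and (12),
$$s(n-s)\le\rho(\rho-s+1)\le s(n-s)-j(\rho-s)-\frac{1-\beta}2K .$$
Since $\rho>s$, this forces $j=0$ and $K=0$. By (6), $F$ has no edges, so $G$ is a spanning subgraph of $G_{n,r}$. A proper subgraph of a connected graph has strictly smaller spectral radius. Hence $G\cong G_{n,r}$. $\square$
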